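\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf BERGMAN PROJECTIONS AND QUANTUM CARTAN DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}
\maketitle

{\small We solve the $L^p$-boundedness problem for the weighted Bergman
projections on all irreducible quantum bounded symmetric domains, the two
exceptional ones included. The projection is bounded exactly when
$\max(p,p')$ is less than an explicit critical exponent, which does not depend
on $q$. The same exponent marks a change in the nature of the Bergman space
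$A^p$. Below it, $A^p$ coincides with the space of the Fock representation,
whatever $p$ and the weight may be. At and above it, $A^p$ contains $\ell^p$.}

\section{Introduction}

The subject of this paper is function theory in the $q$-analogues, $0<q<1$, of
irreducible bounded symmetric domains. Let such a domain have rank $r$, root
multiplicity $a$ and genus $g$. We prove that its Bergman projection
$P_\lambda$ of weight $\lambda>g-1$ is bounded in the corresponding
non-commutative $L^p$-space if and only if
\begin{equation}\label{range}
\max(p,p')<p_\lambda,\qquad p_\lambda=4+\frac{4(\lambda-g+1)}{(r-1)a}.
\end{equation}
Here $1/p+1/p'=1$, and $p_\lambda=\infty$ if $r=1$.

Quantum bounded symmetric domains were defined by S.~Sinel'shchikov and
L.~Vaksman \cite{SV}. Together with D.~Shklyarov they proved that the
polynomial algebra on the quantum matrix ball has only one faithful
irreducible $*$-representation by bounded operators, the Fock representation
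\cite{SSV1}. The general case is treated in \cite{V}. Thus a function on a
quantum domain is an operator in the Fock space, and an integral is a weighted
trace. The Bergman spaces of the quantum matrix ball and their kernels were
found in \cite{SSV2}. The uniform norm was studied by O.~Bershtein,
O.~Giselsson and L.~Turowska, who proved the maximum principle for square
matrices \cite{BGT}, and by Giselsson, who identified the universal
$C^*$-algebra \cite{Gi}. These results concern $p=2$ and $p=\infty$. We know of
no earlier $L^p$-estimate for $P_\lambda$ with $p\ne2$, even in the quantum disc.

For $q=1$ the corresponding problem has a long history. In the ball, the
Bergman projection is bounded for all $1<p<\infty$ by a theorem of F.~Forelli
and W.~Rudin \cite{FR}. D.~B\'ekoll\'e and A.~Bonami showed that this fails in
higher rank \cite{BB}. For tubes over symmetric cones there are partial
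results \cite{BBPR,BBGR} and a precise conjecture \cite{BBGRS}. Its rank two
case follows from the decoupling theorem of J.~Bourgain and C.~Demeter
\cite{BD}; see \cite{CP} for an account.

The quantum answer differs from the classical one. In the unweighted case
$\lambda=g$ our critical exponent is $4+4/((r-1)a)$, whereas the classical
projection in a tube domain is already unbounded at $3+4/((r-1)a)$. For domains
of tube type, $p_\lambda$ agrees instead with the critical exponent found in
\cite{BBPR,BBGR} for the mixed norm which is $L^2$ in the real directions and
$L^p$ along the cone. The reason for (\ref{range}) has no classical
counterpart: for $p<p_\lambda$ the $L^p$-norm of a holomorphic polynomial is
equivalent to its Fock norm.

The paper is arranged as follows. Section \ref{main} contains the definitions
and the statements. The first part of the proof (sections \ref{roots} --
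\ref{right}) is about the Fock representation. It gives a sharp bound for the
spectral radii of the operators of multiplication by coordinates. The second
part (sections \ref{norms} and \ref{proj}) deduces the $L^p$-theory from that
bound.

\section{Statement of the main results}\label{main}

Let $\mathfrak g$ be a simple complex Lie algebra with highest root $\theta$,
and $\alpha_0$ a simple root which enters $\theta$ with coefficient 1. Such
pairs describe all irreducible bounded symmetric domains. Let $\mathfrak k$ be
the Levi subalgebra obtained by deleting $\alpha_0$, and $\Phi$ the set of
positive roots which involve $\alpha_0$. We normalize the invariant form by
$(\theta,\theta)=2$, so that $q\in(0,1)$ is the parameter attached to the long
roots. We write $\nu>0$ if $\nu$ is a non-empty sum of simple roots, and
$\beta>\gamma$ if $\beta-\gamma>0$. With $\rho$ the half-sum of the positive
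roots, the genus is $g=(\rho,\theta)+1$. The invariants are:
$$
\begin{array}{c|cccccc}
& m\times n,\ m\le n&\text{skew }n\times n&\text{symm. }n\times n&
\text{Lie ball in }\mathbb C^n&E_6&E_7\\ \hline
r&m&[n/2]&n&2&2&3\\
a&2&4&1&n-2&6&8\\
g&m+n&2n-2&n+1&n&12&18
\end{array}
$$
Throughout, $h=(r-1)a$.

We use the following presentation of the $*$-algebra
$\mathrm{Pol}(\mathfrak p^-)_q$ of \cite{SV}. Let $V$ be the simple
$U_q\mathfrak k$-module with weights $\Phi$, and $\{e_\beta\}$ a weight basis,
orthonormal for an invariant scalar product. Let $T$ be the braiding of
$U_q\mathfrak k$ in $V\otimes V$. Of the two mutually inverse braidings we take
the one with $T(e_\theta\otimes e_\theta)=q^2e_\theta\otimes e_\theta$. The
algebra $\cP=\mathbb C[\mathfrak p^-]_q$ of holomorphic polynomials is the
quotient of the tensor algebra of $V$ by the ideal generated by
$\mathrm{Ker}(1+T)$. Its generators, the images of the $e_\beta$, are denoted
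by $z_\beta$. Its graded components have the same dimensions as for $q=1$. The
$*$-algebra $\mathrm{Pol}(\mathfrak p^-)_q\simeq\cP\otimes\cP^*$ is determined by
the further relations
\begin{equation}\label{wick}
z_\gamma^*z_\beta=\delta_{\beta\gamma}+\sum_{\beta',\gamma'\in\Phi}
\bigl(T(e_\beta\otimes e_{\gamma'}),\,e_\gamma\otimes e_{\beta'}\bigr)\,
z_{\beta'}z_{\gamma'}^*.
\end{equation}
See \cite{SStV} and \cite[3.3.3, 3.3.7]{V}. Relation (\ref{wick}) expresses the
fact that, on generators, the $R$-matrix of $U_q\mathfrak g$ is the $R$-matrix
of $U_q\mathfrak k$ plus an invariant pairing; cf. \cite[section 8]{SSV1}. For
matrices, the generators $z_a^\alpha$ of \cite{SSV1} are our
$(1-q^2)^{1/2}z_\beta$, with $z_n^m$ corresponding to $\alpha_0$.

The Fock module $\cH$ is generated by a vector $v_0$ with $z_\beta^*v_0=0$ for
all $\beta$. The map $f\mapsto fv_0$ is a bijection of $\cP$ onto
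$\cH=\bigoplus_k\cH_k$. There is a unique scalar product with $\|v_0\|=1$ which
makes $\cH$ a $*$-representation, and this representation extends to the
completion $\oH$ \cite{SSV1}, \cite[3.5.8]{V}. We identify polynomials with
their operators. A {\it finite function} is an operator in $\oH$ with only
finitely many non-zero blocks $\cH_j\to\cH_k$.

Define an operator $D_\lambda$ in $\cH$ by
$$
D_\lambda\,z_{\beta_1}\cdots z_{\beta_k}v_0=
q^{2\sum_j(\lambda-(\rho,\beta_j))}\,z_{\beta_1}\cdots z_{\beta_k}v_0.
$$
The invariant integral of a finite function $f$ is $\tr(fD_0)$
\cite[3.4.4]{V}. The operator $D_\lambda$ is of trace class exactly when
$\lambda>g-1$. In that case $\tr(fD_\lambda)$ is, up to normalization, the
weighted integral $\int f\,d\nu_\lambda$; cf. \cite{SSV2}.

For $\lambda>g-1$ and $1\le p<\infty$, let $L^p_\lambda$ be the completion of the
algebra of bounded operators in the norm
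$$
\|f\|_{p,\lambda}=\|fD_\lambda^{1/p}\|_{S_p},
$$
where $S_p$ is the Schatten class. This is the usual $L^p$-space of Haagerup
and Kosaki associated with $\nu_\lambda$ \cite{Ko}. Finite functions are dense
in it. The {\it Bergman space} $A^p_\lambda$ is the closure of $\cP$ in
$L^p_\lambda$. The {\it Bergman projection} $P_\lambda$ is the orthogonal
projection of $L^2_\lambda$ onto $A^2_\lambda$. It takes finite functions to
polynomials, since the graded components of $\cP$ are mutually orthogonal and a
finite function is orthogonal to almost all of them. We say that $P_\lambda$ is
{\it bounded in} $L^p_\mu$ if $\|P_\lambda\varphi\|_{p,\mu}\le
C\|\varphi\|_{p,\mu}$ for all finite functions $\varphi$.

Put
$$
\sigma(p)=h\cdot\max\Bigl(0,\ \frac14-\frac1p\Bigr),\qquad 1\le p\le\infty.
$$

\begin{theorem}\label{A}
Let $\lambda,\mu>g-1$ and $1\le p<\infty$. The projection $P_\lambda$ is bounded
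in $L^p_\mu$ if and only if
\begin{equation}\label{two}
\sigma(p)<\frac{\mu-g+1}{p}<\lambda-g+1-\sigma(p').
\end{equation}
In particular, $P_\lambda$ is bounded in $L^p_\lambda$ if and only if
$\max(p,p')<p_\lambda$.
\end{theorem}

{\bf Proof.} See section \ref{proj}. \hfill$\square$

\medskip

For $r=1$, condition (\ref{two}) is the same as that of Forelli and Rudin.

\begin{theorem}\label{B}
Let $\lambda>g-1$ and $1\le p<\infty$.

i) If $p<p_\lambda$, the map $f\mapsto fv_0$ extends to an isomorphism of
$A^p_\lambda$ onto $\oH$.

ii) If $p\ge p_\lambda$, then $A^p_\lambda$ has a subspace isomorphic to
$\ell^p$, and hence is not isomorphic to a Hilbert space.
\end{theorem}

{\bf Proof.} See section \ref{norms}. \hfill$\square$

\begin{corollary}\label{C}
i) For $1<p<\infty$, the pairing $\int\psi^*f\,d\nu_\lambda$ identifies the dual
of $A^p_\lambda$ with $A^{p'}_\lambda$ if and only if $\max(p,p')<p_\lambda$.

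ii) For all $\lambda>g-1$ and $p<p_\lambda$, the tuple of left multiplications by
the $z_\beta$ in $A^p_\lambda$ is similar to the tuple $(z_\beta)$ in the Fock
representation.

iii) Every element of $A^2_\lambda$ is the Bergman projection of a bounded
function.
\end{corollary}

{\bf Proof.} See section \ref{proj}. \hfill$\square$

\medskip

{\sc Remarks.} 1. One may prefer the norm
$\|D_\mu^{t/p}fD_\mu^{(1-t)/p}\|_{S_p}$, $0\le t\le1$. It is obtained from ours by
the substitution $f\mapsto D_\mu^{t/p}fD_\mu^{-t/p}$, which rescales each weight
component of $f$. This substitution preserves polynomials and finite functions
and commutes with $P_\lambda$. So neither theorem \ref{A} nor the isometry class
of $A^p_\mu$ depends on $t$.

2. The constants in our estimates depend on $q$. Nothing is claimed about the
case $q=1$.

\section{The roots and the braiding}\label{roots}

This section collects the standard facts on which the proofs rest. Fix a total
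order $\prec$ on $\Phi$ which refines $<$. For $\beta,\gamma\in\Phi$ put
$$
\Psi(\beta,\gamma)=\{\delta\in\Phi\mid\beta+\gamma-\delta\in\Phi\}.
$$
The following properties are part of the Harish-Chandra--Moore description of
Hermitian symmetric pairs (cf. \cite{FK}, \cite[3.5.10]{V}). They can also be
read off the tables of roots.

\begin{itemize}
\item[(R1)] One has $0\le(\beta,\gamma)\le1$ for distinct $\beta,\gamma\in\Phi$.
If $(\beta,\gamma)>0$, then $\beta-\gamma$ is a root, so $\beta$ and $\gamma$ are
comparable. Every short root in $\Phi$ is the half-sum of two long roots in
$\Phi$. An orthogonal subset of $\Phi$ has at most $r$ elements.

\item[(R2)] Let $\beta_1=\alpha_0$, and let $\beta_{j+1}$ be the first root in
$\Phi$ orthogonal to $\beta_1,\dots,\beta_j$. This sequence has $r$ terms, and
$(\rho,\beta_j)=1+(j-1)a$.

\item[(R3)] If $\beta,\gamma\in\Phi$ are long and orthogonal, then $\beta+\gamma$
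is conjugate to $\beta_1+\beta_2$ under the Weyl group of $\mathfrak k$, and
$\Psi(\beta,\gamma)$ has $a+2$ elements.
\end{itemize}

Let $w$ be the longest element of the Weyl group of $\mathfrak k$. It is an
isometric involution of $\Phi$ which reverses $<$, and
\begin{equation}\label{w}
w\alpha_0=\theta,\qquad(\rho,w\beta)-1=(\rho,\theta-\beta).
\end{equation}

The operator $T$ has the following properties.

\begin{itemize}
\item[(T1)] It is self-adjoint and satisfies the braid relation.

\item[(T2)] $T(e_\gamma\otimes e_\beta)\in q^{(\beta,\gamma)}e_\beta\otimes
e_\gamma+\sum_{\nu>0}\mathbb C\,e_{\beta+\nu}\otimes e_{\gamma-\nu}$.

\item[(T3)] Its eigenvalues lie in $\{q^2,-1,q^{-a}\}$. If $\beta,\gamma$ are
long and orthogonal, then $q^{-a}$ has multiplicity one in the subspace of
weight $\beta+\gamma$.
\end{itemize}

Here and below, terms whose indices are not in $\Phi$ are omitted. Properties
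(T1) and (T2) are general properties of the universal $R$-matrix.

For (T3), recall that $T$ acts on a simple component of highest weight $\kappa$
by $\pm q^{C_\kappa/2-C_\theta}$, where $C_\kappa=(\kappa,\kappa+2\rho)$. The sign
is $+$ on the components that come from the classical symmetric square and $-$
on those that come from the exterior square \cite[section 8.4]{KS}. The highest
weights of the symmetric square are $2\theta$ and, if $r\ge2$,
$\theta+w\beta_2$. They give the eigenvalues $q^2$ and
$q^{-(\rho,\theta-w\beta_2)}=q^{-a}$. The highest weights of the exterior square
are $2\theta-\alpha$, with $\alpha$ a simple root of $\mathfrak k$ and
$(\theta,\alpha)=1$. They give $-1$. Finally, $\beta+\gamma$ is an extremal
weight of the component with highest weight $\theta+w\beta_2$, by (R3).

\section{An orthogonal basis in the Fock space}\label{basis}

By (T2), the relations (\ref{wick}) have the form
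\begin{equation}\label{tri}
z_\gamma^*z_\beta\in\delta_{\beta\gamma}+q^{(\beta,\gamma)}z_\beta z_\gamma^*+
\sum_{\nu>0}\mathbb C\,z_{\beta-\nu}z_{\gamma-\nu}^*.
\end{equation}
In particular, with $q_\beta^2=q^{(\beta,\beta)}$,
\begin{equation}\label{diag}
z_\beta^*z_\beta=1+q_\beta^2z_\beta z_\beta^*+\sum_{\gamma<\beta}c_{\beta\gamma}\,
z_\gamma z_\gamma^*,\qquad
c_{\beta\gamma}=\bigl(T(e_\beta\otimes e_\gamma),e_\beta\otimes e_\gamma\bigr).
\end{equation}
For $\mathbf k\in\mathbb Z_+^\Phi$ let $z^{\mathbf k}=\prod_\beta
z_\beta^{k_\beta}$, with the roots increasing from left to right in the order
$\prec$. For square matrices, the orthogonality in the next lemma is proved in
\cite{BGT}.

\begin{lemma}\label{pbw}
The vectors $z^{\mathbf k}v_0$ form an orthogonal basis of $\cH$, and
\begin{equation}\label{pbwnorm}
\|z^{\mathbf k}v_0\|^2=\prod_{\beta\in\Phi}\ \prod_{j=1}^{k_\beta}
\frac{1-q_\beta^{2j}}{1-q_\beta^2}.
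\end{equation}
\end{lemma}

{\bf Proof.} If $u$ is a word in the letters $z_\delta$ with $\delta\succ\gamma$,
then $z_\gamma^*uv_0=0$. This follows from (\ref{tri}) by induction on the
length of $u$, for all $\gamma$ at once.

Now let $u$ be a word in the letters $z_\delta$ with $\delta\succ\beta$. The sum
over $\gamma$ in (\ref{diag}) annihilates every $z_\beta^kuv_0$. Induction on $k$
gives
$$
z_\beta^*z_\beta^kuv_0=\frac{1-q_\beta^{2k}}{1-q_\beta^2}\,z_\beta^{k-1}uv_0.
$$
Removing letters from the left one at a time, we get the orthogonality and
(\ref{pbwnorm}). The vectors span $\cH$ by a count of dimensions.
\hfill$\square$

\medskip

We also need the Levendorskii--Soibelman form of the relations in $\cP$: for
$\gamma\prec\beta$,
\begin{equation}\label{LS}
z_\beta z_\gamma\in q^{(\beta,\gamma)}z_\gamma z_\beta+
\sum_{\substack{\gamma\prec\gamma'\preceq\beta'\prec\beta\\
\gamma'+\beta'=\gamma+\beta}}\mathbb C\,z_{\gamma'}z_{\beta'}.
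\end{equation}
To obtain it, expand $z_\beta z_\gamma v_0$ in the basis of lemma \ref{pbw}. For
$\gamma'\preceq\beta'$ its scalar product with $z_{\gamma'}z_{\beta'}v_0$ equals
$(T(e_\beta\otimes e_\gamma),e_{\gamma'}\otimes e_{\beta'})$, and (T2) applies.

The boundedness of the $z_\beta$ can also be seen from (\ref{diag}). Suppose it
is known for the roots less than $\beta$. Then the numbers
$b_k=\|z_\beta|_{\cH_k}\|^2$ satisfy $b_k\le q_\beta^2b_{k-1}+C$, so they are
bounded.

\section{On the diagonal matrix elements of \boldmath$T$}\label{coef}

\begin{lemma}\label{tau}
Let $\beta,\gamma\in\Phi$ be orthogonal, with $\gamma$ long. Then
$$
c_{\beta\gamma}=(1-q^2)(q^{-\tau}-1)
$$
for an integer $\tau=\tau(\beta,\gamma)$, $0\le\tau\le a$. Moreover,

i) if $\tau>0$, then $\beta>\gamma$ and $\tau\le(\rho,\beta-\gamma)$;

ii) if $\beta$ is long and no element of $\Psi(\beta,\gamma)$ is less than
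$\gamma$, then $\tau=a$.
\end{lemma}

{\bf Proof.} Write $\Psi=\Psi(\beta,\gamma)$ and
$\delta'=\beta+\gamma-\delta$. The involution $\delta\mapsto\delta'$ of $\Psi$
reverses $<$.

We first describe $\Psi$ for a long $\beta$. By (R1), every
$\delta\in\Psi\setminus\{\beta,\gamma\}$ has $(\delta,\beta)=(\delta,\gamma)=1$.
So $(\delta,\beta+\gamma)=2$ for all $\delta\in\Psi$. It follows that
$(\delta',\delta')=(\delta,\delta)$ and $(\delta,\delta')=2-(\delta,\delta)$.
Thus either $\delta,\delta'$ are long and orthogonal, or
$\delta=\delta'=(\beta+\gamma)/2$ is short. For
$\eta\in\Psi\setminus\{\delta,\delta'\}$ we have
$(\eta,\delta)+(\eta,\delta')=2$, whence
\begin{equation}\label{one}
(\eta,\delta)=1,\quad\text{and $\eta-\delta$ is a root.}
\end{equation}
Under the assumption of ii), take any
$\delta\in\Psi\setminus\{\beta,\gamma\}$. Then $\delta>\gamma$ and
$\delta'>\gamma$, so $\beta>\delta>\gamma$.

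If $\beta\not>\gamma$, then $c_{\beta\gamma}=0$ by (T2), and $\tau=0$. From now on
let $\beta>\gamma$, with $\beta$ long or short. The vectors
$u_\delta=e_\delta\otimes e_{\delta'}$, $\delta\in\Psi$, form a basis in the
subspace of weight $\beta+\gamma$. By (T2),
$$
Tu_\delta\in q^{(\delta,\delta')}u_{\delta'}+\sum_{\eta>\delta'}\mathbb Cu_\eta,
\qquad
T^{-1}u_\delta\in q^{-(\delta,\delta')}u_{\delta'}+\sum_{\eta<\delta'}\mathbb
Cu_\eta.
$$
Consider the operator $M=T-q^2T^{-1}+1-q^2$ in this subspace, with matrix
elements $M_{\eta\delta}=(Mu_\delta,u_\eta)$. It vanishes on the eigenspaces of
$T$ with eigenvalues $q^2$ and $-1$. Hence $MT=q^{-a}M$.

Let $\delta>\delta'$ and $(\delta,\delta')=0$. The triangularity above gives
$$
M_{\delta\delta}=c_{\delta\delta'}+1-q^2,\qquad M_{\delta\delta'}=1-q^2,\qquad
Tu_{\delta'}=u_\delta+\sum_{\eta>\delta}M_{\eta\delta'}u_\eta.
$$
Comparing the coefficients of $u_\delta$ in $MTu_{\delta'}=q^{-a}Mu_{\delta'}$, we
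find
\begin{equation}\label{rec}
M_{\delta\delta}+\sum_{\eta>\delta}M_{\delta\eta}M_{\eta\delta'}=(1-q^2)q^{-a}.
\end{equation}

Suppose that $\beta$ is long. By (T3), $M$ has rank at most one, so
$M_{\delta\eta}M_{\eta\delta'}=M_{\delta\delta'}M_{\eta\eta}$. Now (\ref{rec})
becomes
\begin{equation}\label{rec2}
M_{\delta\delta}=(1-q^2)\Bigl(q^{-a}-\sum_{\eta>\delta}M_{\eta\eta}\Bigr).
\end{equation}
Every $\eta\in\Psi$ with $\eta\ge\beta$ satisfies $\eta'\le\gamma<\eta$, so it is
long and orthogonal to $\eta'$. By (\ref{one}), these elements form a chain
$\eta_0>\dots>\eta_s=\beta$. Induction in (\ref{rec2}) yields
$M_{\eta_i\eta_i}=(1-q^2)q^{2i-a}$. Thus $\tau=a-2s$. By (R3) and (\ref{one}),
this is the number of elements of $\Psi$ strictly between $\gamma$ and $\beta$.
This proves $0\le\tau\le a$, and also ii), where $s=0$.

To prove i), put $b=(\rho,\beta+\gamma)/2$. The intermediate elements consist of
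$[\tau/2]$ pairs $\{\delta,\delta'\}$ of long roots and, if $\tau$ is odd, the
short root $(\beta+\gamma)/2$. From each pair choose a root with
$(\rho,\delta)\ge b$. Recall that $|(\rho,\alpha)|\ge(\alpha,\alpha)/2$ for every
root $\alpha$. By (\ref{one}), the values of $(\rho,\cdot)$ at the chosen roots
and at $\beta$ differ pairwise by at least 1, and the largest is $(\rho,\beta)$.
The smallest is at least $b$. If $\tau$ is odd, comparison with the short root
shows that it is at least $b+1/2$. Therefore $(\rho,\beta)\ge b+\tau/2$, which is
i).

Finally, suppose that $\beta$ is short. In type $B$ the short root of $\Phi$ is
not orthogonal to any root of $\Phi$, so we are in type $C$, and $a=1$. Write
$\Phi=\{\varepsilon_i+\varepsilon_j\}$, where $\varepsilon_i-\varepsilon_k>0$ for
$i>k$. Then $\gamma=2\varepsilon_k$ and $\beta=\varepsilon_i+\varepsilon_j$ with
$i,j>k$. The two other elements of $\Psi$ are $\varepsilon_k+\varepsilon_i$ and
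$\varepsilon_k+\varepsilon_j$, and both are less than $\beta$. So the sum in
(\ref{rec}) is empty for $\delta=\beta$, and $\tau=1$. As $\beta-\gamma$ is a sum
of two positive roots, $(\rho,\beta-\gamma)\ge1$. \hfill$\square$

\section{Spectral radii of the creation operators}\label{radii}

Let $\spr$ denote the spectral radius of an operator in $\oH$. The following
estimate is the main step of the paper.

\begin{proposition}\label{left}
For all $\beta\in\Phi$,
$$
(1-q_\beta^2)\spr(z_\beta)^2\le q^{-\min(h,\ (\rho,\beta)-1)}.
$$
For the long root $\beta=\beta_r$ both sides are equal to $q^{-h}$.
\end{proposition}

As in the uniqueness proof of \cite{SSV1}, we exploit eigenvalues of maximal
modulus. To have eigenvectors at our disposal we use Berberian's device
\cite{Be}. Passing from a Hilbert space to its ultrapower defines an isometric
unital $*$-homomorphism on bounded operators, and it turns approximate
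eigenvalues into eigenvalues. In particular, every operator acquires an
eigenvalue whose modulus is its spectral radius. By an {\it enlargement} we
mean the result of applying this construction to $\oH$ finitely many times. The
operators $z_\beta$ act in every enlargement, with the same relations and the
same spectral radii.

Let $I$ be an initial segment of $(\Phi,\prec)$, and let
$\beta\in\Phi\cup\{0\}$. Put $J_0=\{\delta\in I\mid(\delta,\beta)=0\}$. As long as
$J_j$ is not empty, let $\gamma_{j+1}$ be its first element, and put
$$
J_{j+1}=\{\delta\in J_j\mid(\delta,\gamma_{j+1})=0\}.
$$
This defines a sequence $\gamma_1,\dots,\gamma_l$, possibly empty.

\begin{lemma}\label{descent}
i) The roots $\gamma_j$ are long, $\tau(\gamma_j,\gamma_i)=a$ for $i<j$, and
$(\rho,\gamma_j)\ge1+(j-1)a$.

ii) Let $W\ne0$ be a closed subspace of an enlargement. Suppose that $W$ is
invariant under $z_\delta$, $z_\delta^*$ for $\delta\in J_0$, and is annihilated
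by $z_\delta^*$ for $\delta\in I\setminus J_0$. Then an iterated ultrapower of $W$
contains a unit vector $v$ such that
$$
z_{\gamma_j}^*v=\zeta_jv,\quad(1-q^2)|\zeta_j|^2=q^{-(j-1)a},\qquad j=1,\dots,l,
$$
and $z_\delta^*v=0$ for all other $\delta\in I$.
\end{lemma}

{\bf Proof.} i) Scalar products in $\Phi$ are non-negative. Hence a root of
$\Phi$ which is orthogonal to a sum of two roots of $\Phi$ is orthogonal to both.
If $\gamma_j$ were short, it would be the half-sum of two long roots. One of them
would be less than $\gamma_j$ and would belong to $J_{j-1}$, which is impossible.
In the same way, for $i<j$, an element of $\Psi(\gamma_j,\gamma_i)$ less than
$\gamma_i$ would belong to $J_{i-1}$. So there is no such element. Lemma \ref{tau}
now gives $\tau(\gamma_j,\gamma_i)=a\le(\rho,\gamma_j-\gamma_i)$. Also
$(\rho,\gamma_1)\ge1$.

ii) We construct non-zero spaces $W_0=W,W_1,\dots,W_l$, each a closed subspace of
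the ultrapower of the preceding one, with these properties:
\begin{itemize}
\item[a)] $W_j$ is invariant under $z_\delta$, $z_\delta^*$ for $\delta\in J_j$;
\item[b)] $z_{\gamma_i}^*=\zeta_i$ and $z_{\gamma_i}=\overline{\zeta_i}$ on $W_j$
for $i\le j$, with $|\zeta_i|$ as in the statement;
\item[c)] $z_\delta^*=0$ on $W_j$ for all remaining $\delta\in I$.
\end{itemize}
Any unit vector of $W_l$ will then do.

Suppose that $W_j$ has been constructed. Let $\gamma=\gamma_{j+1}$ and
$\delta\in J_j$. Consider the terms $z_{\delta-\nu}z_{\gamma-\nu}^*$, $\nu>0$, in
the expansion (\ref{tri}) of $z_\gamma^*z_\delta$. Since
$\gamma-\nu\in I\setminus J_j$, such a term vanishes on $W_j$ unless
$\gamma-\nu=\gamma_i$ for some $i\le j$. In that case $(\delta-\nu,\gamma_i)=2$, so
$\delta-\nu=\gamma_i$ and $\delta=\gamma$. Therefore the restrictions to $W_j$
satisfy
\begin{gather}
z_\gamma^*z_\delta=q^{(\gamma,\delta)}z_\delta z_\gamma^*,\qquad
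z_\delta^*z_\gamma=q^{(\gamma,\delta)}z_\gamma z_\delta^*,\qquad
\delta\in J_j\setminus\{\gamma\},\label{res1}\\
z_\gamma^*z_\gamma=q^2z_\gamma z_\gamma^*+q^{-ja}.\label{res2}
\end{gather}
The second relation in (\ref{res1}) is the adjoint of the first, by a). The
constant in (\ref{res2}) comes from b) and part i):
\begin{equation}\label{tele}
1+\sum_{i=1}^j(q^{-a}-1)q^{-(i-1)a}=q^{-ja}.
\end{equation}

Let $Z$ be the restriction of $z_\gamma$ to $W_j$. Taking norms in (\ref{res2})
gives $(1-q^2)\|Z\|^2=q^{-ja}$. Hence $Z^*Z-ZZ^*=q^{-ja}-(1-q^2)ZZ^*\ge0$. The
spectral radius of a hyponormal operator equals its norm. So, in the ultrapower
of $W_j$, the operator $Z^*$ has an eigenvalue $\zeta_{j+1}$ of modulus $\|Z\|$.
Let $W_{j+1}$ be the eigenspace. Because $|\zeta_{j+1}|=\|Z\|$, it is also the
eigenspace of $Z$ with eigenvalue $\overline{\zeta_{j+1}}$. This is b).

Property a) follows from (\ref{res1}). Finally, let
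$\delta\in J_j\setminus\{\gamma\}$ and $(\gamma,\delta)>0$. For $v\in W_{j+1}$ we
have $Zz_\delta^*v=q^{-(\gamma,\delta)}\overline{\zeta_{j+1}}\,z_\delta^*v$. The
coefficient exceeds $\|Z\|$ in modulus, so $z_\delta^*v=0$. This is c).
\hfill$\square$

\medskip

{\bf Proof} of proposition \ref{left}. By (\ref{pbwnorm}), $\spr(z_\beta)>0$. In an
enlargement, choose an eigenvalue $\zeta$ of $z_\beta^*$ with
$|\zeta|=\spr(z_\beta)$, and let $W$ be its eigenspace. Put
$I=\{\gamma\mid\gamma\prec\beta\}$. Let us verify the assumptions of lemma
\ref{descent}.

We claim that $z_\gamma^*W\subset W$ for all $\gamma\in I$, and that
$z_\gamma^*W=0$ if moreover $(\gamma,\beta)>0$. Use descending induction on
$\gamma$. Each term $z_{\beta'}^*z_{\gamma'}^*$ in the adjoint of (\ref{LS}) has
$(\beta',\beta)+(\gamma',\beta)>0$. By the induction hypothesis both factors
preserve $W$ and one of them annihilates it. Thus
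$$
z_\beta^*z_\gamma^*v=q^{-(\beta,\gamma)}\zeta\,z_\gamma^*v,\qquad v\in W.
$$
The claim follows from the maximality of $|\zeta|$.

Next let $\gamma\in I$ and $(\gamma,\beta)=0$. For a term
$z_{\gamma-\nu}z_{\beta-\nu}^*$, $\nu>0$, in the expansion of $z_\beta^*z_\gamma$ one
has
$$
(\beta-\nu,\beta)=(\beta,\beta)+(\gamma-\nu,\beta)>0.
$$
So this term vanishes on $W$. Hence $z_\beta^*z_\gamma=z_\gamma z_\beta^*$ on $W$,
and $z_\gamma W\subset W$.

Take the vector $v$ given by lemma \ref{descent}. It still satisfies
$z_\beta^*v=\zeta v$, so $\|z_\beta v\|\ge|(z_\beta v,v)|=|\zeta|$. Evaluate
(\ref{diag}) at $v$ and apply lemma \ref{tau}. With
$\tau_j=\tau(\beta,\gamma_j)$ we obtain
\begin{equation}\label{key}
(1-q_\beta^2)|\zeta|^2\le1+\sum_{j=1}^l(q^{-\tau_j}-1)q^{-(j-1)a}.
\end{equation}
If all $\tau_j$ vanish, there is nothing more to prove. Otherwise let $k$ be the
last index with $\tau_k>0$. Since $\tau_j\le a$, formula (\ref{tele}) shows that
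the right hand side of (\ref{key}) is at most $q^{-(k-1)a-\tau_k}$. The roots
$\beta,\gamma_1,\dots,\gamma_k$ are orthogonal, so $k\le r-1$ and
$(k-1)a+\tau_k\le h$. By lemmas \ref{tau} and \ref{descent} we also have
$$
(k-1)a+\tau_k\le(\rho,\gamma_k)-1+(\rho,\beta-\gamma_k)=(\rho,\beta)-1.
$$
This proves the inequality.

For the equality, apply lemma \ref{descent} with $I=\Phi$, $\beta=0$, $W=\oH$. Then
$\gamma_j=\beta_j$, and $z_{\beta_r}^*$ has an eigenvalue $\zeta_r$ with
$(1-q^2)|\zeta_r|^2=q^{-h}$ in an enlargement. By (R2), $(\rho,\beta_r)-1=h$.
\hfill$\square$

\section{Multiplication from the right}\label{right}

Define operators $R_\beta$ in $\cH$ by $R_\beta(fv_0)=fz_\beta v_0$, $f\in\cP$, and
put $\ell(\beta)=(\rho,\theta-\beta)\ge0$.

\begin{proposition}\label{rightprop}
The operators $R_\beta$ are bounded, and the numbers
$x_\beta=(1-q_\beta^2)^{1/2}\spr(R_\beta)$ satisfy
$$
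x_\beta\le q^{-\min(h,\ \ell(\beta))/2}.
$$
For the long root $\omega=w\beta_r$ one has $\ell(\omega)=h$ and
$x_\omega=q^{-h/2}$.
\end{proposition}

{\bf Proof.} We recall how the Fock scalar product is expressed through $T$
\cite{BS,JSW}. Regard $\cH_k$ as a quotient of $V^{\otimes k}$, and let $T_i$ be
$T$ acting in the factors $i$, $i+1$. The relations (\ref{wick}) amount to saying
that $z_\gamma^*$ is induced by
$$
B_k=1+T_1+T_1T_2+\dots+T_1\cdots T_{k-1},
$$
followed by pairing the first factor with $e_\gamma$. Equivalently, the Gram
operators $G_k$ of the maps $V^{\otimes k}\to\cH_k$ satisfy
$G_k=(1\otimes G_{k-1})B_k$. By the braid relation, this recursion is solved by
$G_k=\sum_{s\in S_k}T_s$, where $T_s$ is the product of the $T_i$ along a reduced
word for $s$.

Let $U_k$ be the unitary involution
$$
U_k(e_{\delta_1}\otimes\dots\otimes e_{\delta_k})=
e_{w\delta_k}\otimes\dots\otimes e_{w\delta_1},
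$$
and put $\widetilde T=U_2TU_2$, $\widetilde z_\beta=R_{w\beta}$. Since $w$ is an
isometry which reverses the order, $\widetilde T$ satisfies (T1) -- (T3).
Furthermore,
$$
\widetilde z_{\delta_1}\cdots\widetilde z_{\delta_k}v_0=
z_{w\delta_k}\cdots z_{w\delta_1}v_0,\qquad U_kT_iU_k=\widetilde T_{k-i}.
$$
Hence the Gram operator of these vectors is $U_kG_kU_k=\sum_s\widetilde T_s$. It
follows that the $\widetilde z_\beta$ satisfy (\ref{wick}) with $\widetilde T$ in
place of $T$.

In sections \ref{basis} -- \ref{radii} we used only (\ref{wick}), (T1) -- (T3), the
dimensions of the $\cH_k$, and the fact that evaluation at $v_0$ is a graded
bijection from the algebra generated by the $z_\beta$ onto $\cH$. All of this
holds for the $\widetilde z_\beta$ as well. So they are bounded and obey
proposition \ref{left}. It remains to use (\ref{w}). \hfill$\square$

\section{Comparison of \boldmath$L^p$-norms with the Fock norm}\label{norms}

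Let $\mathbf e_{\mathbf k}=z^{\mathbf k}v_0/\|z^{\mathbf k}v_0\|$. For
$1\le p\le\infty$ and $\sigma\in\mathbb R$ define a diagonal operator by
$$
E_{p,\sigma}\,\mathbf e_{\mathbf k}=\Bigl(\prod_\beta t_\beta^{k_\beta}\Bigr)
\mathbf e_{\mathbf k},\qquad t_\beta=q^{2\sigma+2\ell(\beta)/p}.
$$
Since $\mu-(\rho,\beta)=\mu-g+1+\ell(\beta)$, we have
\begin{equation}\label{E}
D_\mu^{1/p}=E_{p,(\mu-g+1)/p},\qquad
E_{p,\sigma}E_{p',\sigma'}=D_{g-1+\sigma+\sigma'}.
\end{equation}
We agree that $\|\cdot\|_{S_\infty}$ is the operator norm, and that
$\|X\|_{S_p}=\infty$ if the matrix $X$ does not define an element of $S_p$.
Looking at the column of $v_0$, we see that always
\begin{equation}\label{lower}
\|fv_0\|\le\|fE_{p,\sigma}\|_{S_p},\qquad f\in\cP.
\end{equation}

\begin{proposition}\label{equiv}
Let $1\le p\le\infty$ and $\sigma\in\mathbb R$. An estimate
\begin{equation}\label{upper}
\|fE_{p,\sigma}\|_{S_p}\le C\|fv_0\|,\qquad f\in\cP,
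\end{equation}
holds if and only if $\sigma>\sigma(p)$.
\end{proposition}

{\bf Proof.} Let $\sigma>\sigma(p)$. Put $m_\beta=\min(h,\ell(\beta))$. Then
$$
\frac{m_\beta}4-\frac{\ell(\beta)}p\le m_\beta\Bigl(\frac14-\frac1p\Bigr)
\le\sigma(p)<\sigma.
$$
By proposition \ref{rightprop}, $t_\beta x_\beta<1$ for all $\beta$. Choose
$\widetilde x_\beta>x_\beta$ with $t_\beta\widetilde x_\beta<1$.

The vector $fz^{\mathbf k}v_0$ is obtained from $fv_0$ by applying the operators
$R_\beta^{k_\beta}$ one after another. By (\ref{pbwnorm}),
$\|z^{\mathbf k}v_0\|\ge c\prod_\beta(1-q_\beta^2)^{-k_\beta/2}$ with $c>0$
independent of $\mathbf k$. The spectral radius formula therefore gives
\begin{equation}\label{col}
\|f\mathbf e_{\mathbf k}\|\le C\,\|fv_0\|\prod_\beta\widetilde x_\beta^{\,k_\beta}.
\end{equation}
The $S_p$-norm of a matrix is at most the sum of the Hilbert norms of its
columns. Hence
$$
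\|fE_{p,\sigma}\|_{S_p}\le C\|fv_0\|\sum_{\mathbf k}\prod_\beta
(t_\beta\widetilde x_\beta)^{k_\beta}=
C\|fv_0\|\prod_\beta\frac1{1-t_\beta\widetilde x_\beta}.
$$

Now let $\sigma\le\sigma(p)$. If $p\le4$, then $\sigma\le0$ and $t_\theta\ge1$. So
$E_{p,\sigma}\notin S_p$, and (\ref{upper}) fails for $f=1$.

If $4<p\le\infty$, then
$$
t_\omega x_\omega=q^{2\sigma+2h/p-h/2}\ge1.
$$
Let $\zeta$ be a point of maximal modulus in the spectrum of $R_\omega$. It is an
approximate eigenvalue, so there are $f_n\in\cP$ with $\|f_nv_0\|=1$ and
$(R_\omega-\zeta)f_nv_0\to0$. Put $u_j=z_\omega^jv_0/\|z_\omega^jv_0\|$. For fixed
$j$ and $n\to\infty$,
$$
f_nE_{p,\sigma}u_j=b_jf_nv_0+o(1),\qquad
b_j=\frac{(t_\omega\zeta)^j}{\|z_\omega^jv_0\|}.
$$
By (\ref{pbwnorm}), $|b_j|\ge(t_\omega x_\omega)^j\ge1$. Thus, on the span of the
orthonormal vectors $u_1,\dots,u_N$, the operator $f_nE_{p,\sigma}$ differs by
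$o(1)$ from a rank one operator of norm at least $\sqrt N$. As $N$ is arbitrary,
(\ref{upper}) fails. \hfill$\square$

\medskip

{\bf Proof} of theorem \ref{B}. The inequality $(\lambda-g+1)/p>\sigma(p)$ is
equivalent to $p<p_\lambda$. So i) follows from (\ref{E}), (\ref{lower}) and
proposition \ref{equiv}.

Let $p\ge p_\lambda$. By the same proposition, there are $f_n\in\cP$ such that
$f_nv_0\to0$ while the operators $X_n=f_nD_\lambda^{1/p}$ have norm 1 in $S_p$. We
apply the usual gliding hump argument. Let $\Pi_N$ be the projection onto
$\cH_0\oplus\dots\oplus\cH_N$. Since the $R_\beta$ are bounded, $X_n\Pi_N\to0$ for
each $N$. Since $X_n$ does not lower degrees, also
$\Pi_NX_n=\Pi_NX_n\Pi_N\to0$. On the other hand, $\Pi_NX_n\Pi_N\to X_n$ in $S_p$
for fixed $n$ and $N\to\infty$.

So one can choose increasing sequences $n_j$, $N_j$ such that, with
$Q_j=\Pi_{N_{j+1}}-\Pi_{N_j}$,
$$
\|X_{n_j}-Q_jX_{n_j}Q_j\|_{S_p}<2^{-j-3},\qquad j\ge1.
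$$
The operators $Q_jX_{n_j}Q_j$ are disjoint diagonal blocks. Hence they, and with
them the $X_{n_j}$, are equivalent to the standard basis of $\ell^p$. As $p>4$,
this space is not isomorphic to a Hilbert space. \hfill$\square$

\section{A proof of theorem \ref{A}}\label{proj}

Write $\langle f,\psi\rangle_\lambda=\tr(\psi^*fD_\lambda)$ for the scalar product
in $L^2_\lambda$. Since $2<p_\lambda$, theorem \ref{B} provides a bounded operator
$\Gamma_\lambda\ge1$ in $\oH$ with
$$
\langle f,\psi\rangle_\lambda=(\Gamma_\lambda fv_0,\psi v_0),\qquad f,\psi\in\cP.
$$
It preserves each $\cH_k$. For $f\in\cP$, let $\varphi_f$ be the rank one operator
$$
\varphi_f:u\mapsto(u,v_0)\,\Gamma_\lambda fv_0.
$$
This is a finite function, and
$\langle\varphi_f,\psi\rangle_\lambda=(\Gamma_\lambda fv_0,\psi v_0)$ for all
$\psi\in\cP$. Therefore
\begin{equation}\label{lift}
P_\lambda\varphi_f=f,\qquad
\|\varphi_f\|_{p,\mu}=\|\varphi_f\|=\|\Gamma_\lambda fv_0\|.
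\end{equation}

Put $\sigma=(\mu-g+1)/p$ and $\sigma'=\lambda-g+1-\sigma$. Condition (\ref{two})
says that $\sigma>\sigma(p)$ and $\sigma'>\sigma(p')$. By (\ref{E}), for a finite
function $\varphi$ and $\psi\in\cP$,
\begin{equation}\label{pair}
\langle P_\lambda\varphi,\psi\rangle_\lambda=\langle\varphi,\psi\rangle_\lambda=
\tr\bigl((\psi E_{p',\sigma'})^*\,\varphi E_{p,\sigma}\bigr).
\end{equation}
The last trace is a finite sum of products of matrix elements, so it makes
sense for every $\sigma'$.

Suppose that (\ref{two}) holds, and let $f=P_\lambda\varphi$. Take $\psi=f$ in
(\ref{pair}). H\"older's inequality and proposition \ref{equiv} for
$(p',\sigma')$ give
$$
\|fv_0\|^2\le\langle f,f\rangle_\lambda\le
\|fE_{p',\sigma'}\|_{S_{p'}}\|\varphi\|_{p,\mu}\le C\|fv_0\|\,\|\varphi\|_{p,\mu}.
$$
Applying proposition \ref{equiv} once more, now for $(p,\sigma)$, we obtain
$$
\|f\|_{p,\mu}\le C'\|fv_0\|\le CC'\|\varphi\|_{p,\mu}.
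$$

Conversely, suppose that $P_\lambda$ is bounded in $L^p_\mu$, with norm $C$. By
(\ref{lift}),
$$
\|f\|_{p,\mu}\le C\|\Gamma_\lambda\|\,\|fv_0\|,\qquad f\in\cP.
$$
So $\sigma>\sigma(p)$, by proposition \ref{equiv}. Next, (\ref{pair}) and
(\ref{lower}) show that
$$
\bigl|\tr\bigl((\psi E_{p',\sigma'})^*\varphi E_{p,\sigma}\bigr)\bigr|\le
\|\Gamma_\lambda\|\,\|(P_\lambda\varphi)v_0\|\,\|\psi v_0\|\le
C\|\Gamma_\lambda\|\,\|\varphi E_{p,\sigma}\|_{S_p}\|\psi v_0\|.
$$
Here $\varphi E_{p,\sigma}$ runs through all finite matrices. By the duality of
Schatten classes,
$$
\|\psi E_{p',\sigma'}\|_{S_{p'}}\le C\|\Gamma_\lambda\|\,\|\psi v_0\|,\qquad
\psi\in\cP.
$$
Proposition \ref{equiv} now gives $\sigma'>\sigma(p')$.

If $\mu=\lambda$, then $\sigma'=(\lambda-g+1)/p'$, and the two conditions become
$p<p_\lambda$ and $p'<p_\lambda$. \hfill$\square$

\medskip

{\bf Proof} of corollary \ref{C}. i) If $\max(p,p')<p_\lambda$, theorem \ref{B}
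identifies both spaces with $\oH$, and the pairing is given by the invertible
operator $\Gamma_\lambda$. Otherwise exactly one of the two spaces is isomorphic
to a Hilbert space, so they cannot be dual to each other.

ii) The isomorphism $f\mapsto fv_0$ commutes with left multiplications.

iii) The definition of $\varphi_f$ and the relations (\ref{lift}) extend by
continuity to all $f\in A^2_\lambda$. \hfill$\square$

\end{document}
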